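\documentclass[a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\calA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\ee}{\mathrm e}

\title[Spectral constants by reflection]{Spectral constants of algebraic elements by reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let \(\Gamma_n\) be the least constant with which the algebraic numerical range
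is a spectral set for all elements of degree at most \(n\) in unital Banach
algebras.  Kania proved that \(\Gamma_1=1\) and
\(2n-1\leqslant\Gamma_n<\infty\).  We give a short elementary proof of the
stronger estimate
\[
        2n-1\leqslant\Gamma_n\leqslant\frac{18^n-1}{17}
        \qquad(n\geqslant1).
\]
The upper bound comes from a single division step, applied once at each root
of the minimal polynomial.  The lower bound comes from evaluating
\((1-z)^{\mathrm i\eps}\) at an increasing sequence, measured in the variation
norm.
\end{abstract}

\maketitle

\section{Introduction}

Consider an element \(a\) of a complex Banach algebra \(\calA\) with a unit of
norm one, and let \(V(a)\) be its algebraic numerical range.  The spectral
constant of \(a\) is
\[
        \Psi(a,\calA)=
        \sup_{p}\frac{\|p(a)\|}{\sup_{z\in V(a)}|p(z)|},
\]
where \(p\) runs through the polynomials that do not vanish identically on
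\(V(a)\).  We write \(\Gamma_n\) for the supremum of \(\Psi(a,\calA)\) over all
such algebras and all elements whose minimal polynomial has degree at most
\(n\).

Blazhko, Homza, Schwenninger, de Vries and Wojtylak showed that each algebraic
element has a finite spectral constant \cite[Theorem~4.1]{BHDVW}, and asked
whether the degree alone controls it.  Kania \cite[Theorem~A]{Kania} answered
this by proving that \(\Gamma_1=1\) and \(2n-1\leqslant\Gamma_n<\infty\) for
\(n\geqslant2\).  Our purpose is to give a simpler proof of that theorem, in
the following sharper form.

\begin{theoremA}
For every \(n\geqslant1\),
\[
       2n-1\leqslant\Gamma_n\leqslant\frac{18^n-1}{17}.
\]
In particular \(\Gamma_1=1\), and the upper bound applies to every
\(n\times n\) matrix in every unital submultiplicative norm.
\end{theoremA}

For \(n\geqslant3\) this improves on the recursive bound of
\cite[Theorem~3.13]{Kania}, which grows at least like \(\exp(cn^2)\) with
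\(c>0\).  It also gives \(\Gamma_3\leqslant343\), where the separate cubic
analysis in \cite[Theorem~A.1]{Kania} gives \(184\,267\).  For \(n=2\) the
constant of \cite[Theorem~B]{Kania} is better than the one above, so we include
a short proof of it too.

\begin{theoremB}[Kania]
In degree two,
\[
       3\leqslant\Gamma_2\leqslant\sqrt{1+(2\ee-1)^2}.
\]
\end{theoremB}

The proof of finiteness in \cite{Kania}, which is the only earlier one we know,
distinguishes nilpotent elements, elements of large norm and elements of
bounded norm.  It uses a ratio-drop argument along orbits, estimates of divided
differences, a clustering of the roots, and resultant bounds for spectral
projections.  The proof below replaces all of these by one step, with no case
distinction.  After enlarging \(V(a)\) slightly, we reflect a root \(\lambda\)
of the minimal polynomial through a nearest boundary point, and call the image
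\(\mu\).  The function \((z-\lambda)/(z-\mu)\) has modulus at least \(1/3\) on
the boundary, while its value at \(a\) has norm at most \(3\).  We can
therefore divide \(p-p(\lambda)\) by this function at the cost of an absolute
constant.  Once every root has been used, the remainder vanishes at \(a\).

The resulting expansion is a rational Newton series, of the classical kind
treated in \cite[Chapter~VIII]{Walsh}, and each factor is a Blaschke factor of
a half-plane.  Our contribution is to let the half-plane depend on the root.
The numerical range enters only through its convexity and a resolvent estimate,
which links the problem to the Kreiss matrix theorem.  In that setting Vitse
\cite{Vitse} bounded the functional calculus on a disc linearly in the degree.
For other domains, Lenferink and Spijker \cite{LS} estimated powers of rational
functions of a matrix, and Toh and Trefethen \cite{TT} estimated Faber
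polynomials.  None of these results is used here.

For the lower bound we keep Kania's idea of making a bounded holomorphic
function alternate in sign on widely separated scales.  In place of his
bidiagonal matrices and the asymptotics of their divided differences, we use
the variation norm on \(\C^n\) and an imaginary power, for which the computation
is exact.  The same mechanism underlies the known examples of sectorial
operators with unbounded imaginary powers; see Baillon and Cl\'ement \cite{BC}.

Section~2 recalls the resolvent estimate and Section~3 proves Theorem~A.
Theorem~B, on which Theorem~A does not depend, is proved in the appendix.  The
results of \cite{Kania} on \(C^*\)-algebras and on shifts are separate matters
and are not discussed.

\section{Preliminaries}

We identify scalars with multiples of the unit, write \(\D\) for the open unit
disc, and put \(\|p\|_K=\sup_{z\in K}|p(z)|\).  A state on \(\calA\) is a linear
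functional \(\varphi\) with \(\|\varphi\|=1=\varphi(1)\), and
\[
       V(a)=\{\varphi(a):\varphi\text{ is a state on }\calA\}.
\]
The states form a non-empty, convex, weak\(^*\) compact set, so \(V(a)\) is a
non-empty compact convex subset of \(\|a\|\overline\D\).  The next lemma is
classical \cite{SW}; for algebraic elements its proof takes a few lines.

\begin{lemma}\label{lem:resolvent}
If \(a\in\calA\) is algebraic, then \(V(a)\) contains the roots of its minimal
polynomial, and
\[
       \|(a-\mu)^{-1}\|\leqslant\frac1{\dist(\mu,V(a))}
       \qquad(\mu\notin V(a)).
\]
\end{lemma}

\begin{proof}
Given \(x\in\calA\) of norm one, choose a functional \(\psi\) with
\(\|\psi\|=1=\psi(x)\).  Then \(\varphi(y)=\psi(yx)\) defines a state, and
\(\|(a-\mu)x\|\geqslant|\varphi(a)-\mu|\).  By homogeneity,
\[
       \|(a-\mu)x\|\geqslant\dist(\mu,V(a))\,\|x\|
       \qquad(x\in\calA,\ \mu\in\C).
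\]
If \(\mu\) is a root of the minimal polynomial, then \((a-\mu)x=0\) for some
\(x\neq0\), so \(\mu\in V(a)\).  Otherwise \(a-\mu\) is invertible, and we take
\(x=(a-\mu)^{-1}\).
\end{proof}

\section{Algebraic elements of bounded degree}

\subsection{The lower bound}

\begin{proposition}\label{prop:lower}
If \(n\geqslant1\), then \(\Gamma_n\geqslant2n-1\).
\end{proposition}

\begin{proof}
Let \(\calA=\C^n\), with coordinatewise multiplication and the norm
\[
       \|x\|=|x_1|+\sum_{j=2}^n|x_j-x_{j-1}|.
\]
This is the \(\ell_1\)-norm relative to the basis \(u_1,\ldots,u_n\), where
\(u_j\) is the indicator of \(\{j,\ldots,n\}\).  As \(u_1=1\) and
\(u_ju_k=u_{\max\{j,k\}}\), the norm is unital and submultiplicative.

Fix \(\eps>0\) and put
\[
       a=(\lambda_1,\ldots,\lambda_n),
       \qquad
       \lambda_j=1-\ee^{-\pi j/\eps},
       \qquad
       f(z)=\exp\bigl(\mathrm i\eps\log(1-z)\bigr)\quad(z\in\D),
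\]
with the principal logarithm.  Then \(a\) has degree \(n\),
\(f(\lambda_j)=(-1)^j\), and \(|f|\leqslant\ee^{\pi\eps/2}\) on \(\D\).  The
\(\lambda_j\) are positive and increasing, so \(\|a\|=\lambda_n<1\).  The Taylor
polynomials \(p_k\) of \(f\) converge uniformly on \(\lambda_n\overline\D\),
which contains \(V(a)\).  Hence
\[
       \lim_{k\to\infty}\|p_k(a)\|
       =\bigl\|\bigl((-1)^j\bigr)_{j=1}^n\bigr\|=2n-1,
       \qquad
       \lim_{k\to\infty}\|p_k\|_{V(a)}=\|f\|_{V(a)}\in(0,\ee^{\pi\eps/2}].
\]
Thus \(\Gamma_n\geqslant(2n-1)\ee^{-\pi\eps/2}\) for every \(\eps>0\).
\end{proof}

\begin{remark}
Multiplication by \(a\), written in the basis \((u_j)\), is a matrix \(A\) acting
on \(\ell_1^n\), and \(\|p(A)\|=\|p(a)\|\) for all \(p\).  The same proof
therefore gives the lower bound within the operators on \(\ell_1^n\), as in
\cite[Proposition~3.1]{Kania}.
\end{remark}

\subsection{A uniform bound in every degree}

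The upper bound rests on the following division step.

\begin{lemma}\label{lem:division}
Let \(a\in\calA\) be algebraic, let \(K\supseteq V(a)\) be compact and convex,
and let \(\lambda\) be an interior point of \(K\).  For every polynomial \(p\)
there are a point \(\mu\notin K\) and a polynomial \(q\) such that, with
\(b=(a-\lambda)(a-\mu)^{-1}\),
\[
       p(a)=p(\lambda)+b\,q(a),
       \qquad
       \|b\|\leqslant3,
       \qquad
       \|q\|_K\leqslant6\|p\|_K.
\]
\end{lemma}

\begin{proof}
Choose \(w\in\partial K\) nearest to \(\lambda\), and put \(d=|w-\lambda|>0\) and
\(\mu=2w-\lambda\), so that \(|\mu-\lambda|=2d\).  The disc
\(\lambda+d\overline\D\) lies in \(K\).  A supporting line of \(K\) at \(w\) is
therefore tangent to this disc, which makes it the perpendicular bisector of
\([\lambda,\mu]\).  It follows that \(\dist(\mu,K)\geqslant d\), and
Lemma~\ref{lem:resolvent} gives
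\[
       \|b\|=\|1+(\mu-\lambda)(a-\mu)^{-1}\|\leqslant1+\frac{2d}{d}=3.
\]
The polynomial
\[
       q(z)=(z-\mu)\,\frac{p(z)-p(\lambda)}{z-\lambda}
\]
satisfies \((a-\lambda)q(a)=(a-\mu)(p(a)-p(\lambda))\), which is the required
identity.  For \(z\in\partial K\) we have
\(|z-\mu|\leqslant|z-\lambda|+2d\leqslant3|z-\lambda|\), and so
\(|q(z)|\leqslant3|p(z)-p(\lambda)|\leqslant6\|p\|_K\).  The maximum-modulus
principle extends this bound to \(K\).
\end{proof}

\begin{theorem}\label{thm:upper}
If the minimal polynomial of \(a\in\calA\) has degree \(n\), then
\[
       \|p(a)\|\leqslant\frac{18^n-1}{17}\,\|p\|_{V(a)}
       \qquad(p\in\C[z]).
\]
\end{theorem}

\begin{proof}
Let \(\lambda_1,\ldots,\lambda_n\) be the roots of the minimal polynomial,
repeated according to multiplicity, and fix \(\eps>0\).  By
Lemma~\ref{lem:resolvent} they are interior points of the compact convex set
\(K=V(a)+\eps\overline\D\).  Starting from \(p_1=p\), apply
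Lemma~\ref{lem:division} at \(\lambda_1,\ldots,\lambda_n\) in turn to obtain
\[
       p_j(a)=p_j(\lambda_j)+b_j\,p_{j+1}(a),
       \qquad
       b_j=(a-\lambda_j)(a-\mu_j)^{-1},
\]
with \(\|b_j\|\leqslant3\) and \(\|p_j\|_K\leqslant6^{j-1}\|p\|_K\).
Substituting each identity into the preceding one gives
\[
       p(a)=\sum_{j=1}^np_j(\lambda_j)\,b_1\cdots b_{j-1}
       +b_1\cdots b_n\,p_{n+1}(a).
\]
All factors commute and \((a-\lambda_1)\cdots(a-\lambda_n)=0\), so the last term
vanishes.  Therefore
\[
       \|p(a)\|\leqslant\sum_{j=1}^n6^{j-1}3^{j-1}\|p\|_K
       =\frac{18^n-1}{17}\,\|p\|_K.
\]
Finally, \(\|p\|_K\to\|p\|_{V(a)}\) as \(\eps\downarrow0\).
\end{proof}

\begin{corollary}\label{cor:matrices}
For any submultiplicative norm on \(M_n(\C)\) with \(\|I\|=1\), any unital
subalgebra \(\calA\subseteq M_n(\C)\) and any \(a\in\calA\), we have
\(\Psi(a,\calA)\leqslant\Gamma_n\leqslant(18^n-1)/17\).
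\end{corollary}

\begin{proof}
The first inequality follows from the Cayley--Hamilton theorem.  The second
holds because the constant in Theorem~\ref{thm:upper} increases with the degree.
\end{proof}

Together with Proposition~\ref{prop:lower}, this completes the proof of
Theorem~A.

\begin{remark}
The two bounds are still far apart.  We do not determine the order of growth of
\(\Gamma_n\), nor decide whether \(\Gamma_n=2n-1\); both questions are raised in
\cite[Remark~3.15]{Kania}.
\end{remark}

\appendix
\section{The quadratic constant}

As in \cite[Theorem~3.4]{Kania}, we compare \(\|a\|\) with the radius of an
inscribed disc and then estimate the even and odd parts of \(p\).  Taylor's
formula and the maximum principle take the place of the differential inequality
and the Pick matrix used there, and a double root needs no separate treatment.

\begin{proof}[Proof of Theorem~B]
By Theorem~A, only the upper bound for elements \(a\) of degree exactly two
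remains to be proved.  As before, it suffices to bound \(\|p(a)\|\) in terms of
\(\|p\|_K\), where \(K=V(a)+\eps\overline\D\).  We may apply an invertible
complex affine map to \(a\) and \(K\) simultaneously.  After a translation, the
roots of the minimal polynomial are \(\pm\lambda\), possibly with \(\lambda=0\).
Then \(a^2=\lambda^2\), and \(0\in V(a)\) by convexity.  Put
\(d=\dist(0,\partial K)>0\).  After a rotation, the supporting line from the
proof of Lemma~\ref{lem:division} gives
\[
       d\,\overline\D\subseteq K\subseteq\{z:\operatorname{Re}z\leqslant d\},
\]
and after a dilation we also have \(\max\{d,|\lambda|\}=1\).

For \(k>t>0\), Lemma~\ref{lem:resolvent} with \(\mu=k/t\) yields
\(\|(1-ta/k)^{-1}\|\leqslant(1-t/k)^{-1}\).  Taking \(k\)-th powers and letting
\(k\to\infty\) through the integers gives the standard bound
\(\|\ee^{ta}\|\leqslant\ee^t\).  By Taylor's formula,
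\[
       \|a\|
       =\Bigl\|\ee^a-1-\lambda^2\int_0^1(1-t)\ee^{ta}\,dt\Bigr\|
       \leqslant\ee+1+(\ee-2)=2\ee-1.
\]

Write \(p(z)=g(z^2)+zh(z^2)\) with polynomials \(g\) and \(h\).  The function
\(u(z)=|g(z^2)|^2+|h(z^2)|^2\) is subharmonic, and the parallelogram law gives
\[
       u(z)=\tfrac12\bigl(|p(z)|^2+|p(-z)|^2\bigr)\qquad(|z|=1).
\]
If \(|\lambda|=1\), then \(u(\lambda)\leqslant\|p\|_K^2\) because
\(\pm\lambda\in K\).  If \(|\lambda|<1\), then \(d=1\), so
\(\overline\D\subseteq K\) and the maximum principle gives the same inequality.
Since \(p(a)=g(\lambda^2)+h(\lambda^2)a\), the Cauchy--Schwarz inequality now
yields
\[
       \|p(a)\|\leqslant\sqrt{1+\|a\|^2}\,\sqrt{u(\lambda)}
       \leqslant\sqrt{1+(2\ee-1)^2}\;\|p\|_K.\qedhere
\]
\end{proof}

\end{document}
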